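\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm, a4paper]{geometry}
\usepackage{amssymb}

\title{A block Toeplitz model for C*-envelopes arising from stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\tensor}{\mathcal{T}_+}
\newcommand{\toeplitz}{\mathcal{T}}
\newcommand{\cuntz}{\mathcal{O}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cenv}{C^*_{\mathrm{env}}}
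\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
We give a short proof of the description and classification, due to Dor-On and Markiewicz, of the C*-envelope of the tensor algebra of a finite irreducible stochastic matrix. After a relabelling of the basis of the Fock space, the Toeplitz algebra consists of compact perturbations of block Toeplitz operators on subspaces of finite codimension in a Hardy space. This yields the Cuntz-Pimsner algebra, the boundary representations and hyperrigidity directly. It also reduces the classification to a count of Fredholm indices, with no K-theory or extension theory.

The original criterion for *-isomorphism turns out to need a correction. We give counterexamples to both of its implications, and prove the corrected criterion for all finite irreducible stochastic matrices.
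\end{abstract}

\maketitle

\section*{Introduction}

A subproduct system in the sense of Shalit and Solel \cite{SS} comes with shift operators on a Fock module. They generate a non-self-adjoint tensor algebra and a Toeplitz C*-algebra, and the latter has a Cuntz-Pimsner quotient, defined by Viselter \cite{Vis}. For a product system the C*-envelope of the tensor algebra is known in general \cite{KK}. For a subproduct system it may be larger than Viselter's quotient, and it has been found only for particular classes.

One such class comes from stochastic matrices. Write $\tensor(P)$, $\toeplitz(P)$ and $\cuntz(P)$ for the three algebras of an irreducible stochastic matrix $P$ over a set $\Omega$ of $d$ states. The work closest to ours is the following.
\begin{enumerate}
\item Dor-On and Markiewicz introduced these algebras in \cite{DM14}. In \cite{DM17} they proved that $\cenv(\tensor(P))$ lies between $\toeplitz(P)$ and $\cuntz(P)\cong C(\torus,M_d)$, sometimes strictly, and that $\tensor(P)$ is hyperrigid in it. They found the boundary representations under a condition called multiple arrival, and gave criteria for stable isomorphism and *-isomorphism of the envelopes.
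\item Chen, Dor-On, Hui, Linden and Zhang \cite{CDHLZ} removed the multiple arrival condition, by showing that the peaking states are those they call \emph{escorted}. For the structure and classification of the envelope they rely on \cite{DM17}.
\item Dor-On, Gekhtman and Prudnikov \cite{DGP} recently used peaking representations to compute the envelope for lazy, finitely supported random walks on groups.
\end{enumerate}

This paper gives new proofs of both main results of \cite{DM17}. The first is that there are quotient maps
\[
\toeplitz(P)\longrightarrow \cenv(\tensor(P))\longrightarrow \cuntz(P)\cong C(\torus,M_d),
\]
that $\tensor(P)$ is hyperrigid in the middle algebra, and that the boundary representations can be listed. They form a circle of $d$-dimensional representations, together with one infinite-dimensional representation for each state in the set $\Omega_b$ of escorted states. See Theorems \ref{thm:model} and \ref{thm:envelope}, and Corollary \ref{cor:arrival}.

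The second is the classification. To each state $k$ we attach an integer $c_P(k)$, which is the column nullity $\NN_P(k)$ of \cite{DM17} plus a term that depends only on the cyclic class of $k$ (Definition \ref{def:defect}). Let $P'$ be another irreducible stochastic matrix, with $d'$ states and escorted set $\Omega_b'$.
\begin{enumerate}
\item The envelopes of $\tensor(P)$ and $\tensor(P')$ are stably isomorphic if and only if $|\Omega_b|=|\Omega_b'|$ (Theorem \ref{thm:stable}).
\item They are *-isomorphic if and only if $d=d'$ and there is a bijection $\tau:\Omega_b\to\Omega_b'$ such that $c_{P'}(\tau(k))-c_P(k)$ is constant modulo $d$ (Theorem \ref{thm:iso}).
\end{enumerate}
Statement (1) is \cite[Theorem 5.5]{DM17}. Statement (2) differs from \cite[Theorem 5.6]{DM17}, whose condition is $\NN_{P'}(\tau(k))\equiv\NN_P(k) \pmod d$. \emph{That condition is neither necessary nor sufficient}, as Example \ref{ex:counter} shows, so we prove (2) in its place. Our references to \cite{DM17} are to the arXiv version of May 2016.

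The proofs rest on one observation. The Fock space splits into $d$ columns, and each column sits with finite codimension in the Hardy space $H^2\otimes\cc^d$, in such a way that a shift has the same Toeplitz symbol on every column. The codimensions are the numbers $c_P(k)$. This replaces the auxiliary algebras and the computation of $\cuntz(P)$ in \cite{DM17}. It also replaces the K-theory, the $\Ext$ groups of Paschke and Salinas \cite{PS}, and the theory of continuous-trace algebras used there for the classification. For the boundary we use neither Arveson's theorem on peaking representations nor the existence of sufficiently many boundary representations. No result of \cite{DM14, DM17, CDHLZ} enters the proofs, and the general facts that do are stated where they are needed.

Several ideas are borrowed. That the weights of the shifts disappear in $\cuntz(P)$ is from \cite[Section 5]{DM14}. The use of the row identity \eqref{eq:row} for the unique extension property, and the passage to hyperrigidity by direct sums, are from \cite[Section 3]{DM17}. The peaking operator in Proposition \ref{prop:escorted} and the isometry in Proposition \ref{prop:unescorted} are from \cite[Section 4]{CDHLZ}. Lemma \ref{lem:index} is a form of the familiar index argument behind $\Ext_s(M_d)\cong\zz_d$; see \cite[Section 15]{Bla}. Toeplitz algebras glued along their symbols are well known from quantum spheres; see for instance \cite{Wag}.

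Section \ref{sec:prelim} collects definitions and standard facts. Section \ref{sec:model} constructs the block Toeplitz model, Section \ref{sec:boundary} determines the boundary representations and the C*-envelope, and Section \ref{sec:class} contains the classification and the counterexamples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\nn=\{0,1,2,\dots\}$, representations are unital, and u.c.p.\ means unital completely positive.

\subsection*{Unique extension property and hyperrigidity}

Let $\cala$ be a unital operator algebra that generates a C*-algebra $\calb$. A representation $\rho$ of $\calb$ has the \emph{unique extension property} (u.e.p.) if it is the only u.c.p.\ map on $\calb$ that agrees with $\rho$ on $\cala$. An irreducible representation with u.e.p.\ is a \emph{boundary representation}, and $\cala$ is \emph{hyperrigid} in $\calb$ if every representation has u.e.p. We use three standard facts.
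\begin{enumerate}
\item[(B1)] A u.c.p.\ map $\phi$ satisfies $\phi(x)\phi(x)^*\le\phi(xx^*)$. The elements $x$ such that equality holds for both $x$ and $x^*$ form a C*-algebra, the multiplicative domain, on which $\phi$ is a *-homomorphism \cite[Chapter 3]{Pau}.
\item[(B2)] A direct sum of representations with u.e.p.\ has u.e.p.\ \cite[Proposition 4.4]{Arv11}.
\item[(B3)] If $\cala$ is hyperrigid in $\calb$, then $\calb=\cenv(\cala)$.
\end{enumerate}
To see (B3), let $\gamma:\calb\to\cenv(\cala)$ be the canonical surjection and let $\rho$ be a faithful representation of $\calb$. Arveson's extension theorem gives a u.c.p.\ map $\phi$ with $\phi\circ\gamma=\rho$ on $\cala$. By u.e.p.\ the equality holds on $\calb$, so $\gamma$ is injective.

\subsection*{Block Toeplitz operators}

The space $H=H^2(\torus)\otimes\cc^d$ has the orthonormal basis $z^t\varepsilon_i$, where $t\in\nn$ and $1\le i\le d$. For $f\in C(\torus,M_d)$, let $T_f$ be the compression to $H$ of multiplication by $f$. We write $X\approx Y$ if $X-Y$ is compact. The following facts are classical; see \cite[Chapters 5 and 7]{Dou}.

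The map $f\mapsto T_f$ induces an injective unital *-homomorphism into the Calkin algebra. If $f=\diag(z^{a_1},\dots,z^{a_d})$, then $T_f$ is Fredholm of index $-\sum_i a_i$. A Fredholm operator $F$ of index zero with $F^*F\approx1$ is a compact perturbation of a unitary, by the polar decomposition.

Suppose that $L,L'\subseteq H$ are closed subspaces of finite codimensions $c,c'$. An operator $F:L\to L'$ extends by zero to an operator $\widetilde F$ on $H$, and $F\approx T_f$ will mean $\widetilde F\approx T_f$. If $F$ is Fredholm, then counting kernels and cokernels gives
\begin{equation}\label{eq:index}
\ind\widetilde F=\ind F+c-c'.
\end{equation}

\subsection*{Stochastic matrices and their operator algebras}

Let $P$ be an irreducible stochastic matrix over $\Omega=\{1,\dots,d\}$ with period $r$, and write $P^{(m)}_{ik}$ for the entries of $P^m$. By the cyclic decomposition and the convergence theorem for finite Markov chains \cite{Sen}, we may fix a map $\sigma:\Omega\to\{0,\dots,r-1\}$, whose fibers are the \emph{cyclic classes}, with the following properties.
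\begin{enumerate}
\item[(M1)] If $P^{(m)}_{ik}>0$, then $m\equiv\sigma(k)-\sigma(i)\pmod r$.
\item[(M2)] As $m\to\infty$ in this residue class, $P^{(m)}_{ik}$ tends to a strictly positive limit that depends only on $k$.
\end{enumerate}

For $k\in\Omega$, let $\FF_k$ be the Hilbert space with orthonormal basis $\{e^{(m)}_{ik} : m\in\nn,\ i\in\Omega,\ P^{(m)}_{ik}>0\}$. We call $m$ the \emph{degree} of $e^{(m)}_{ik}$, and put $\xi_k=e^{(0)}_{kk}$. Whenever $P^{(n)}_{ij}>0$, define a shift on $\bigoplus_k\FF_k$ by
\begin{equation}\label{eq:shift}
S^{(n)}_{ij}e^{(m)}_{lk}=\delta_{jl}\sqrt{\frac{P^{(n)}_{ij}P^{(m)}_{jk}}{P^{(n+m)}_{ik}}}\;e^{(n+m)}_{ik}.
\end{equation}
The projections $p_i=S^{(0)}_{ii}$ sum to $1$. The \emph{tensor algebra} $\tensor(P)$ is the closed algebra generated by the shifts, and the \emph{Toeplitz algebra} $\toeplitz(P)$ is the C*-algebra they generate. Let $Q_m$ and $Q_{[m,\infty)}$ be the projections onto the spans of the basis vectors of degree $m$ and of degree at least $m$. The \emph{Cuntz-Pimsner algebra} is $\cuntz(P)=\toeplitz(P)/\JJ(P)$, where
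\[
\JJ(P)=\{X\in\toeplitz(P) : \lim_m\|XQ_m\|=0\}.
\]
These are the algebras of \cite{DM17} written in coordinates. The space $\FF_k$ is the $k$-th column of the Fock module, and $e^{(m)}_{ik}$ is the matrix unit $E_{ik}$ in its $m$-th fiber.

Each $\FF_k$ reduces $\toeplitz(P)$, and we write $\pi_k(X)=X|_{\FF_k}$. Since $S^{(m)}_{ik}\xi_k=e^{(m)}_{ik}$, the subspace $\tensor(P)\xi_k$ is dense in $\FF_k$. Finally, \eqref{eq:shift} and the equation $P^nP^m=P^{n+m}$ give
\begin{equation}\label{eq:row}
\sum_{i,j}S^{(n)}_{ij}S^{(n)*}_{ij}=Q_{[n,\infty)}.
\end{equation}
In particular $\toeplitz(P)$ contains $\theta_k=p_kQ_0$, which is the rank one projection onto $\cc\xi_k$.

\section{Toeplitz algebra of a stochastic matrix}\label{sec:model}

The Toeplitz algebra, the Cuntz-Pimsner algebra and the C*-envelope will all be of the following form.

\begin{defi}
Let $I$ be a finite set, possibly empty, and let $(H_k)_{k\in I}$ be closed subspaces of finite codimension in $H=H^2(\torus)\otimes\cc^d$. We define the C*-algebra
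\[
\EE_d(H_k:k\in I)=\Big\{(f,(X_k))\in C(\torus,M_d)\oplus\bigoplus_{k\in I}B(H_k) : X_k\approx T_f\text{ for all }k\in I\Big\}.
\]
Its coordinate maps are denoted by $q$ and $\pi_k$, and we call $f$ the \emph{symbol}.
\end{defi}

The map $q$ is onto $C(\torus,M_d)$ and has kernel $\bigoplus_k\KK(H_k)$. If $I\ne\emptyset$, then any $X_k$ determines the symbol, and we may regard the algebra as acting on $\bigoplus_kH_k$.

By the representation theory of ideals and of algebras of compact operators \cite[Sections 1.3 and 1.4]{Arv76}, every representation of $\EE_d(H_k:k\in I)$ is a direct sum of copies of the $\pi_k$ and of a representation that factors through $q$. So the irreducible representations are, up to equivalence, the $d$-dimensional ones $\mathrm{ev}_\lambda\circ q$ for $\lambda\in\torus$, and the infinite-dimensional ones $\pi_k$. The latter have distinct kernels, and are therefore pairwise inequivalent.

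\begin{defi}\label{def:defect}
The \emph{column nullity} $\NN_P(k)$ \cite[Definition 5.3]{DM17} is the number of pairs $(i,m)$ with $m\ge1$, $m\equiv\sigma(k)-\sigma(i)\pmod r$ and $P^{(m)}_{ik}=0$. It is finite by (M2). The \emph{defect} of $k$ is
\[
c_P(k)=\NN_P(k)+|\{i\in\Omega:\sigma(i)\ge\sigma(k)\}|-1.
\]
\end{defi}

We now place each column of the Fock space inside $H$. Put
\[
t^{(m)}_{ik}=\frac{m+\sigma(i)-\sigma(k)}{r},\qquad\text{so that}\qquad t^{(n)}_{ij}+t^{(m)}_{jk}=t^{(n+m)}_{ik}.
\]
If $P^{(m)}_{ik}>0$, then $t^{(m)}_{ik}$ is an integer by (M1), and it lies in $\nn$ because it exceeds $-1$.

\begin{lemma}\label{lem:embed}
The map $e^{(m)}_{ik}\mapsto z^{t^{(m)}_{ik}}\varepsilon_i$ identifies $\FF_k$ with a subspace of $H$ of codimension $c_P(k)$.
\end{lemma}

\begin{proof}
Distinct basis vectors go to distinct basis vectors. The vector $z^t\varepsilon_i$ is missed exactly when $m=rt+\sigma(k)-\sigma(i)$ is negative or $P^{(m)}_{ik}=0$. The missed vectors with $m\ge1$ are counted by $\NN_P(k)$. Those with $m\le0$ are the ones with $t=0$, $\sigma(i)\ge\sigma(k)$ and $i\ne k$.
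\end{proof}

We make this identification from now on.

\begin{theorem}\label{thm:model}
Let $P$ be an irreducible stochastic matrix of size $d$. Then $\toeplitz(P)=\EE_d(\FF_k:k\in\Omega)$, and
\begin{equation}\label{eq:symbol}
q(S^{(n)}_{ij})=\sqrt{P^{(n)}_{ij}}\;z^{t^{(n)}_{ij}}E_{ij}.
\end{equation}
Moreover $\JJ(P)=\Ker q=\bigoplus_k\KK(\FF_k)$, so that $\cuntz(P)\cong C(\torus,M_d)$.
\end{theorem}

\begin{proof}
On $\FF_k$, the shift $S^{(n)}_{ij}$ kills the basis vectors $z^t\varepsilon_l$ with $l\ne j$, and sends $z^t\varepsilon_j$ to a multiple of $z^{t+t^{(n)}_{ij}}\varepsilon_i$. The multiple is the weight in \eqref{eq:shift}, which tends to $\sqrt{P^{(n)}_{ij}}$ as $t\to\infty$ by (M2). Hence, for every $k$, the operator $\pi_k(S^{(n)}_{ij})$ is a compact perturbation of the Toeplitz operator with symbol \eqref{eq:symbol}. So $\toeplitz(P)\subseteq\EE_d(\FF_k:k\in\Omega)$.

By \eqref{eq:symbol} and (M2), the C*-algebra $q(\toeplitz(P))$ contains $z^tE_{ij}$ for all $i,j$ and all large $t$. It then contains $z^{t-s}E_{ij}=(z^sE_{ii})^*(z^tE_{ij})$ for all large $s$ and $t$, so it equals $C(\torus,M_d)$. The operators $S^{(m)}_{ik}\theta_kS^{(n)*}_{jk}$ are the matrix units for the basis of $\FF_k$, so $\toeplitz(P)$ also contains $\Ker q$. This proves the reverse inclusion.

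Compact operators $X$ satisfy $\|XQ_m\|\to0$, so $\Ker q\subseteq\JJ(P)$. Conversely, let $X\in\JJ(P)$ have symbol $f$, and fix $i$ and $k$. For large $t$, the vectors $z^t\varepsilon_i$ are basis vectors of $\FF_k$ whose degrees tend to infinity, and they tend weakly to zero. Therefore
\[
\|f\varepsilon_i\|_{L^2}=\lim_t\|T_fz^t\varepsilon_i\|=\lim_t\|\pi_k(X)z^t\varepsilon_i\|=0,
\]
and $f=0$.
\end{proof}

\section{Boundary representations and the C*-envelope}\label{sec:boundary}

In this section u.e.p.\ is always relative to $\tensor(P)$. By Theorem \ref{thm:model}, the finite rank projections $1-Q_{[n,\infty)}$ form an approximate unit for $\JJ(P)$.

\begin{prop}\label{prop:quotient}
Every representation $\rho$ of $\toeplitz(P)$ that vanishes on $\JJ(P)$ has u.e.p.
\end{prop}

\begin{proof}
Let $\phi$ be a u.c.p.\ map that agrees with $\rho$ on $\tensor(P)$. By \eqref{eq:row} and (B1),
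\[
\phi(Q_{[n,\infty)})\ge\sum_{i,j}\rho(S^{(n)}_{ij})\rho(S^{(n)}_{ij})^*=\rho(Q_{[n,\infty)})=1.
\]
So the positive map $\phi$ kills an approximate unit for $\JJ(P)$, and hence kills $\JJ(P)$. Thus $\phi=\rho$ on $\tensor(P)+\JJ(P)$. For $S=S^{(n)}_{ij}$, equation \eqref{eq:symbol} shows that $S^*S$ and $SS^*$ are multiples of $p_j$ and $p_i$ modulo $\JJ(P)$, so both lie in this subspace. Every shift is therefore in the multiplicative domain of $\phi$, and $\phi=\rho$.
\end{proof}

It remains to consider the representations $\pi_k$. Call $j$ a \emph{predecessor} of $s$ if $P_{js}>0$.

\begin{defi}[\cite{CDHLZ}]
A state $k$ is \emph{escorted} if there is no state whose only predecessor is $k$. The set of escorted states is denoted by $\Omega_b$.
\end{defi}

\begin{prop}\label{prop:escorted}
If $k$ is escorted, then $\pi_k$ has u.e.p.
\end{prop}

\begin{proof}
Suppose that $m\ge1$ and $P^{(m)}_{ks}>0$. Changing the first vertex of a path of length $m$ from $k$ to $s$, we find $j\ne k$ with $P^{(m)}_{js}>0$, and $\sigma(j)=\sigma(k)$ by (M1). In particular $k$ is not alone in its cyclic class. By (M2), we may fix $n$ such that $P^{(n)}_{kj}>0$ for every $j$ in this class, and then $0<P^{(n)}_{kk}<1$.

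Let $S=S^{(n)}_{kk}$. The operator $S^*S$ is diagonal. It vanishes on $e^{(m)}_{is}$ for $i\ne k$, and its eigenvalue at $e^{(m)}_{ks}$ is
\[
\frac{P^{(n)}_{kk}P^{(m)}_{ks}}{P^{(n+m)}_{ks}}=\frac{P^{(n)}_{kk}P^{(m)}_{ks}}{\sum_jP^{(n)}_{kj}P^{(m)}_{js}}.
\]
For $m=0$ the vector is $\xi_k$ and the eigenvalue is $1$. For $m\ge1$ the eigenvalues are less than $1$ by the first paragraph, and they tend to $P^{(n)}_{kk}<1$ by (M2). Hence $\|S\|=1$, and $(S^*S)^N\to\theta_k$ in norm.

Now let $\phi$ be a u.c.p.\ map that agrees with $\pi_k$ on $\tensor(P)$. Take a Stinespring dilation $\phi=V^*\psi(\cdot)V$, with $V$ an isometry, and put $\eta=V\xi_k$. Then $\|\psi(S)\eta\|\ge\|\phi(S)\xi_k\|=1$. As $\psi(S)$ is a contraction, $\psi(S^*S)\eta=\eta$, and so $\psi(\theta_k)\eta=\eta$. Since $\theta_kX^*X\theta_k=\|X\xi_k\|^2\theta_k$, the formula
\[
W(X\xi_k)=\psi(X)\eta\qquad(X\in\toeplitz(P))
\]
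defines an isometry $W$ on $\FF_k$ with $\psi(X)W=W\pi_k(X)$. For $A\in\tensor(P)$ we have $V^*WA\xi_k=\phi(A)\xi_k=A\xi_k$, so $V^*W=1$ by density. Both operators are isometries, so $V=W$ and $\phi=\pi_k$.
\end{proof}

\begin{prop}\label{prop:unescorted}
Suppose that $k$ is the only predecessor of $s$. Then there is an isometry $V:\FF_k\to\FF_s$ that raises degrees by one and satisfies $V\pi_k(A)=\pi_s(A)V$ for all $A\in\tensor(P)$. The representation $\pi_k$ does not have u.e.p.
\end{prop}

\begin{proof}
We have $P^{(m+1)}_{is}=P^{(m)}_{ik}P_{ks}$ for all $i$ and $m$. So $Ve^{(m)}_{ik}=e^{(m+1)}_{is}$ defines an isometry, and it intertwines the shifts because the factor $P_{ks}$ cancels in \eqref{eq:shift}. The u.c.p.\ map $V^*\pi_s(\cdot)V$ agrees with $\pi_k$ on $\tensor(P)$. It vanishes at $Q_0$, whereas $\pi_k$ does not.
\end{proof}

\begin{theorem}\label{thm:envelope}
Let $P$ be a finite irreducible stochastic matrix. Up to equivalence, the boundary representations of $\toeplitz(P)$ for $\tensor(P)$ are $\mathrm{ev}_\lambda\circ q$ for $\lambda\in\torus$ and $\pi_k$ for $k\in\Omega_b$. Furthermore,
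\[
\cenv(\tensor(P))=\toeplitz(P)\Big/\bigoplus_{k\notin\Omega_b}\KK(\FF_k)=\EE_d(\FF_k:k\in\Omega_b),
\]
and $\tensor(P)$ is hyperrigid in this algebra. In particular there is an exact sequence
\[
0\longrightarrow\bigoplus_{k\in\Omega_b}\KK(\FF_k)\longrightarrow\cenv(\tensor(P))\longrightarrow\cuntz(P)\longrightarrow0.
\]
\end{theorem}

\begin{proof}
The first assertion follows from the three propositions above. Let $\kappa:\toeplitz(P)\to\EE_d(\FF_k:k\in\Omega_b)$ be the surjection that forgets the coordinates outside $\Omega_b$. Its kernel is $\bigoplus_{k\notin\Omega_b}\KK(\FF_k)$.

We check that $\kappa$ is completely isometric on $\tensor(P)$. Let $A$ be a matrix over $\tensor(P)$, with all maps and projections applied entrywise. Starting at a state $k$, apply Proposition \ref{prop:unescorted} for as long as the current state is not escorted, and compose the isometries. If this stops at $s\in\Omega_b$, then $\|\pi_k(A)\|\le\|\pi_s(A)\|$. If it never stops, then for every $N$ we get an intertwining isometry from $\FF_k$ into the range of $Q_{[N,\infty)}$, and
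\[
\|\pi_k(A)\|\le\lim_N\|AQ_{[N,\infty)}\|=\|q(A)\|.
\]
In both cases $\|\pi_k(A)\|\le\|\kappa(A)\|$, and taking the maximum over $k$ gives $\|A\|=\|\kappa(A)\|$.

Let $\rho$ be a representation of $\EE_d(\FF_k:k\in\Omega_b)$. Then $\rho\circ\kappa$ is a direct sum of copies of $\pi_k$ with $k\in\Omega_b$ and of a representation that vanishes on $\JJ(P)$. It has u.e.p.\ by Propositions \ref{prop:quotient} and \ref{prop:escorted} and (B2). So a u.c.p.\ map $\phi$ that agrees with $\rho$ on $\kappa(\tensor(P))$ satisfies $\phi\circ\kappa=\rho\circ\kappa$, that is, $\phi=\rho$. This proves hyperrigidity, and (B3) identifies the envelope.
\end{proof}

The form of the theorem given in \cite[Corollary 3.14 and Theorem 3.15]{DM17} is a special case, as noted in \cite{CDHLZ}. A state $k$ is \emph{exclusive} if $P^{(m)}_{ik}\in\{0,1\}$ for all $i$ and $m$. The matrix has \emph{multiple arrival} if, for distinct non-exclusive states $k$ and $s$ with $P^{(m)}_{ks}>0$, there is always $j\ne k$ with $P^{(m)}_{js}>0$.

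\begin{cor}\label{cor:arrival}
If $P$ has multiple arrival, then $\Omega_b$ is the set of non-exclusive states.
\end{cor}

\begin{proof}
By (M1) and (M2), a state is exclusive exactly when it is alone in its cyclic class. We saw in Proposition \ref{prop:escorted} that such a state is not escorted. Now let $k$ be non-exclusive and let $P_{ks}>0$. If $s$ is exclusive, then every state in the class of $k$ is a predecessor of $s$. If $s=k$, then $s$ has another predecessor by irreducibility. In the remaining case, multiple arrival provides one.
\end{proof}

\begin{example}[{\cite[Example 3.18]{DM17}}]
Let $d=3$, $P_{13}=P_{23}=1$ and $P_{31}=P_{32}=\frac12$. Then $\Omega_b=\{1,2\}$. The algebras $\toeplitz(P)$, $\cenv(\tensor(P))$ and $\cuntz(P)$ have respectively three, two and no classes of infinite-dimensional irreducible representations, so no two of them are *-isomorphic.
\end{example}

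\section{Classification of the C*-envelopes}\label{sec:class}

Let $P$ and $P'$ be irreducible stochastic matrices of sizes $d$ and $d'$. Their escorted sets $\Omega_b$ and $\Omega'_b$ index the infinite-dimensional boundary representations, by Theorem \ref{thm:envelope}.

For stable isomorphism we use a theorem of Brown \cite[Corollary 2.6]{Bro}: if a projection $\Pi$ in a unital C*-algebra $\calc$ lies in no proper closed ideal, then $\Pi\calc\Pi\otimes\KK\cong\calc\otimes\KK$.

\begin{theorem}\label{thm:stable}
The algebras $\cenv(\tensor(P))$ and $\cenv(\tensor(P'))$ are stably isomorphic if and only if $|\Omega_b|=|\Omega'_b|$.
\end{theorem}

\begin{proof}
Put $n=|\Omega_b|$ and $\calc_n=\EE_1(H^2,\dots,H^2)$, with $n$ copies of $H^2$. Then $M_d(\calc_n)=\EE_d(H,\dots,H)$. By Theorem \ref{thm:envelope}, the envelope is the corner of this algebra cut by $\Pi=(1,(\Pi_k)_{k\in\Omega_b})$, where $\Pi_k$ is the projection of $H$ onto $\FF_k$. Each $\Pi_k$ is non-zero, so a closed ideal containing $\Pi$ contains every copy of $\KK(H)$, and hence contains $1-\Pi$. By Brown's theorem the envelope is stably isomorphic to $\calc_n$, which depends only on $n$.

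Conversely, $\calc_n$ has exactly $n$ minimal non-zero closed ideals. Indeed, for $n\ge1$ every non-zero closed ideal contains one of the $n$ copies of $\KK(H^2)$, while $\calc_0=C(\torus)$ has no minimal ones. Tensoring with $\KK$ preserves the lattice of closed ideals, so $n$ is a stable invariant.
\end{proof}

We turn to *-isomorphism. Let $\EE=\EE_d(H_k:k\in I)$, and let $c_k$ be the codimension of $H_k$. For $k,l\in I$, an \emph{essential intertwiner} from $\pi_k$ to $\pi_l$ is a Fredholm operator $F:H_k\to H_l$ such that $F\pi_k(X)\approx\pi_l(X)F$ for all $X\in\EE$.

\begin{lemma}\label{lem:index}
Essential intertwiners from $\pi_k$ to $\pi_l$ exist, and each has index congruent to $c_l-c_k$ modulo $d$.
\end{lemma}

\begin{proof}
The orthogonal projection of $H_k$ into $H_l$ is one. If $F$ is any essential intertwiner, then $\widetilde F$ commutes modulo compacts with every $T_f$, and in particular with the constant matrices $1\otimes E_{ij}$. Regard $\widetilde F$ as a $d\times d$ matrix over $B(H^2)$. Its off-diagonal entries are then compact, and its diagonal entries agree modulo compacts. So $\widetilde F\approx F_0\otimes1$ for a Fredholm operator $F_0$, and $\ind\widetilde F=d\cdot\ind F_0$. Now apply \eqref{eq:index}.
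\end{proof}

\begin{prop}\label{prop:iso}
Let $\EE=\EE_d(H_k:k\in I)$ and $\EE'=\EE_{d'}(H'_k:k\in I')$, with codimensions $c_k$ and $c'_k$. Then $\EE\cong\EE'$ if and only if $d=d'$ and there are a bijection $\tau:I\to I'$ and an integer $a$ such that $c'_{\tau(k)}\equiv c_k+a\pmod d$ for all $k\in I$.
\end{prop}

\begin{proof}
Let $\alpha:\EE\to\EE'$ be a *-isomorphism. Comparing finite-dimensional irreducible representations gives $d=d'$. Comparing infinite-dimensional ones gives a bijection $\tau$ and unitaries $U_k:H_k\to H'_{\tau(k)}$ with $\pi'_{\tau(k)}\circ\alpha=U_k\pi_k(\cdot)U_k^*$. If $F$ is an essential intertwiner from $\pi_k$ to $\pi_l$, then $U_lFU_k^*$ is one from $\pi'_{\tau(k)}$ to $\pi'_{\tau(l)}$, with the same index. By Lemma \ref{lem:index}, $c'_{\tau(l)}-c'_{\tau(k)}\equiv c_l-c_k\pmod d$ for all $k$ and $l$, as required.

For the converse, relabel so that $I'=I$ and $c'_k=c_k+a+db_k$ with $b_k\in\zz$. Let $u=\diag(z^a,1,\dots,1)$, and let $F_k:H_k\to H'_k$ be the compression of $T_{z^{b_k}u}$. It is unitary modulo compacts, and by \eqref{eq:index},
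\[
\ind F_k=-(a+db_k)-c_k+c'_k=0.
\]
So there is a unitary $U_k:H_k\to H'_k$ with $U_k\approx T_{z^{b_k}u}$. The scalar function $z^{b_k}$ is central, so $X_k\approx T_f$ if and only if $U_kX_kU_k^*\approx T_{ufu^*}$. Therefore
\[
(f,(X_k))\longmapsto(ufu^*,(U_kX_kU_k^*))
\]
is a *-isomorphism of $\EE$ onto $\EE'$.
\end{proof}

\begin{theorem}\label{thm:iso}
The algebras $\cenv(\tensor(P))$ and $\cenv(\tensor(P'))$ are *-isomorphic if and only if $d=d'$ and there are a bijection $\tau:\Omega_b\to\Omega'_b$ and an integer $a$ such that
\[
c_{P'}(\tau(k))\equiv c_P(k)+a\pmod d\qquad\text{for all }k\in\Omega_b.
\]
If $P$ and $P'$ are aperiodic, the defects may be replaced by the column nullities.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:envelope}, Lemma \ref{lem:embed} and Proposition \ref{prop:iso}. In the aperiodic case $c_P(k)=\NN_P(k)+d-1$.
\end{proof}

The criterion in \cite[Theorem 5.6]{DM17} has no constant $a$, and uses column nullities for every period. The next example shows that both changes are needed.

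\begin{example}\label{ex:counter}
Let $J_d$ be the $d\times d$ matrix of ones. In each matrix below, every column has at least two non-zero entries, so every state is escorted.
\begin{enumerate}
\item Let $P=\frac13J_3$ and $P'=\frac12(J_3-1)$. Both are aperiodic, and all entries of $(P')^m$ are positive for $m\ge2$. So $\NN_P(k)=0$ and $\NN_{P'}(k)=1$ for every $k$. No bijection matches the column nullities modulo $3$, yet the envelopes are *-isomorphic by Theorem \ref{thm:iso} with $a=1$.
\item Let $P=\frac14J_4$ and $P'=\frac12\left[\begin{smallmatrix}0&J_2\\J_2&0\end{smallmatrix}\right]$, the latter of period $2$. All column nullities of both matrices are zero. The defects are $(3,3,3,3)$ for $P$ and $(3,3,1,1)$ for $P'$. The first list is constant modulo $4$ and the second is not, so the envelopes are not *-isomorphic.
\end{enumerate}
\end{example}

\begin{remark}
The first discrepancy comes from \cite[Proposition 2.5]{DM17}, which asserts that automorphisms of $C(\torus,M_d)$ fix the $\zz_d$-coordinate of a class in $\Ext_s(C(\torus,M_d))$. In the extensions at hand, $\diag(z,1,\dots,1)$ lifts to an operator of index $-1$, and conjugation by it moves that coordinate by $\pm1$. The second comes from the term $|\{i:\sigma(i)\ge\sigma(k)\}|$ in the defect, which is constant in $k$ only when $P$ is aperiodic.
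\end{remark}

\end{document}
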